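# Rational elasticity of Mori monoids beyond torsion class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhong proved two results on the elasticity and the unions of sets of lengths of a Mori monoid with nonempty conductor and torsion class group. We remove the torsion hypothesis, and we require his finiteness condition only modulo a finitely generated group. In particular, every Krull domain with finitely generated class group has rational or infinite elasticity. The same holds for every one-dimensional noetherian domain with finite normalization and finitely generated Picard group. For C-monoids we also prove that the unions of sets of lengths are eventually periodic, without assuming that the elasticity is accepted.

## 1. Introduction

Monoids are commutative and cancellative, except for class semigroups. We follow the terminology of [GH]. Let $H$ be an atomic monoid that is not a group, and let $\mathsf L(h)$ be the set of factorization lengths of $h\in H$. Put
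$$\mathcal U=\{(k,l): k,l\in \mathsf L(h)\text{ for some }h\in H\},\qquad \mathcal U_k=\{l:(k,l)\in\mathcal U\}.$$
Write $\lambda_k=\min\mathcal U_k$ and $\rho_k=\sup\mathcal U_k$. The *elasticity* is $\rho=\sup_{k\ge1}\rho_k/k$.

The set $\mathcal U$ is a symmetric submonoid of $\mathbb N_0^2$ containing $(1,1)$, so the differences $l-k$ with $(k,l)\in\mathcal U$ form a group. If $\rho>1$, this group is $d\mathbb Z$, where $d$ is the minimal distance $\min\Delta(H)$. If $\rho=1$, put $d=1$. The *Structure Theorem for Unions* (STU) holds if there is $M$ such that, for all large $k$,
$$(k+d\mathbb Z)\cap[\lambda_k+M,\rho_k-M]\subset\mathcal U_k .$$

### The setting

Let $H$ be a Mori ($v$-noetherian) monoid with $(H:\widehat H)\neq\emptyset$. Then $\widehat H$ is Krull and $H^\times=H\cap\widehat H^\times$ [GH, Theorem 2.3.5]. Let
$$H\subset \widehat H\subset F=\widehat H^\times\times\mathcal F(P),$$
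where $\widehat H_{\rm red}\hookrightarrow\mathcal F(P)$ is a divisor theory. Thus $\widehat H=F\cap\mathsf q(H)$, and the class group is $\mathrm{Cl}(\widehat H)=\mathsf q(F)/\mathsf q(H)$.

For $x,y\in F$ write $[x]=[y]$ if $xz\in H\Leftrightarrow yz\in H$ for all $z\in F$. This is a congruence, and the quotient is the *class semigroup* $\mathcal C=\mathcal C(H,F)$. Its unit group $\mathcal C^\times$ contains the image $[F^\times]$ of $F^\times$.

Call $x\in F$ *inessential* if $\operatorname{supp}(x)$ contains the support of no nonunit of $H$. Put
$$E=\{p\in P: p\text{ divides no inessential element of }\widehat H\}.$$
Call $H$ *simple* if every nonunit of $H$ is divisible by a prime in $E$.

If $\mathrm{Cl}(\widehat H)$ is torsion, every prime has a power in $\widehat H$, and therefore
$$E=\{p\in P: p^n\in HF^\times\text{ for some }n\ge1\}.\tag{1}$$
In that case $E$ and simplicity agree with the notions used in [Z].

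### The best previous results

* **Zhong** [Z, Theorem 1.1] assumes that $\mathrm{Cl}(\widehat H)$ is torsion. If $H$ is not simple, then $\rho_k=\infty$ for large $k$ and STU holds. If $H$ is simple and $\{[p]:p\in E\}$ is finite, then $\rho$ is rational and STU holds.
* **Geroldinger, Grynkiewicz, Schaeffer and Schmid** [GGSS, Theorem 4.2] proved that a Krull monoid with class group $\mathbb Z$ has rational or infinite elasticity. This solved a problem posed in 1994. The case of finite class groups goes back to [AACS].
* **Grynkiewicz** [G] treated Krull monoids with finitely generated class group. He proved the equivalence of (a), (b), (c) below, with an explicit index $k$ and a geometric description of the set in (c). He also proved that these conditions imply STU. To my knowledge, rationality was not known for class groups of torsion-free rank at least two.
* **Tringali** [T, Theorem 1.2] proved that the initial and final parts of $\mathcal U_k$ are eventually periodic in $k$ if the elasticity is accepted, that is, attained by an element.

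### New results

We use the following condition.

> **(F)** There is a group $[F^\times]\subset\Gamma\subset\mathcal C^\times$, with $\Gamma/[F^\times]$ finitely generated, such that $\{[p]:p\in E\}$ is contained in finitely many $\Gamma$-orbits.

Zhong's finiteness condition implies (F) with $\Gamma=[F^\times]$.

**Theorem A.** *Let $H$ be a Mori monoid, not a group, with nonempty conductor and arbitrary class group.*

1. *If $H$ is not simple, there is $M$ such that $\mathcal U_k\cap[M,\infty)=(k+d\mathbb Z)\cap[M,\infty)$ for all $k\ge M$. In particular, $\rho_k=\infty$ for large $k$ and STU holds.*
2. *Suppose that (F) holds. Then the following are equivalent:*
   * *(a) $\rho<\infty$;*
   * *(b) $\rho_k<\infty$ for all $k$;*
   * *(c) there are $B\subset P$ and $N$ such that every atom has between $1$ and $N$ prime factors from $B$, counted with multiplicity.*

   *If they hold, then $\rho$ is rational, and there is $M$ such that for all $k$*
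   $$(k+d\mathbb Z)\cap[k/\rho+M,\ \rho k-M]\ \subset\ \mathcal U_k\ \subset\ (k+d\mathbb Z)\cap[k/\rho,\ \rho k].\tag{2}$$
   *In particular, $\rho_k=\rho k+O(1)$, $\lambda_k=k/\rho+O(1)$, and STU holds.*
3. *If (F) holds and $\mathrm{Cl}(\widehat H)$ is torsion, then (a)–(c) hold if and only if $H$ is simple.*

Theorem A contains Zhong's theorem. It also covers the following classes, in which the primes may occupy infinitely many classes of infinite order.

**Corollary B.** *In each of the following cases, either $\rho_k=\infty$ for all large $k$, or $\rho$ is rational and (2) holds.*

1. *$H$ is a Krull monoid with finitely generated class group.*
2. *$H=R\setminus\{0\}$, where $R$ is a weakly Krull Mori domain with nonzero conductor and finitely generated $v$-class group. This includes all one-dimensional noetherian domains with finite normalization and finitely generated Picard group.*
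3. *$H=R\setminus\{0\}$, where $R$ is a Mori domain with conductor $\mathfrak f\ne0$, the ring $\widehat R/\mathfrak f$ is finite, $\mathrm{Cl}(\widehat R)$ is finitely generated, and $\mathrm{Cl}(\widehat R_{\mathfrak m})$ is finite for each maximal ideal $\mathfrak m\supset\mathfrak f$ of $\widehat R$.*

Under a stronger finiteness condition, the bounded error terms become periodic.

**Theorem C.** *Let $H$ be a submonoid of any factorial monoid $F$, with $H\neq H^\times=H\cap F^\times$. Suppose that the elements of $H$ and the prime elements of $F$ represent only finitely many classes of $\mathcal C(H,F)$. Then $\mathcal U$ is semilinear and STU holds. Moreover, there is $\mu\ge1$ with the following properties.*

1. *If $\rho=\infty$, then $\mathcal U_{k+\mu}=\mathcal U_k$ for all large $k$.*
2. *If $\rho<\infty$, then $\rho_{k+\mu}=\rho_k+\rho\mu$ and $\lambda_{k+\mu}=\lambda_k+\mu/\rho$ for all large $k$. For every $M$, the sets $(\mathcal U_k-\lambda_k)\cap[0,M]$ and $(\rho_k-\mathcal U_k)\cap[0,M]$ are eventually $\mu$-periodic in $k$.*

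Every C-monoid satisfies this hypothesis by definition. Its elasticity need not be accepted (see [Z, §2.4]), so Tringali's theorem does not cover this case. Section 7 gives two examples showing the limits of these theorems.

**Method.** Projecting onto a set of primes, and absorbing the other primes into boundedly many atoms, is an idea from [GGSS] and [Z]. Our set $P\setminus B$ plays the role of Grynkiewicz's set $G_0^\diamond$. The new ingredient is a well-quasi-order on $B$ that allows one prime to be substituted for another. It reduces the elasticity to a finite linear program, even when the projected monoid is not finitely generated. We do not use the results of [G] or [Z].

## 2. Preliminaries

The first lemma holds for every atomic monoid that is not a group. It is related to the criteria for STU in [T].

**Lemma 1.** *Let $0\le a<b$ be integers. Suppose there are a constant $C$ and points $(k_n,l_n)\in\mathcal U$ with $|k_n-na|\le C$ and $|l_n-nb|\le C$ for all $n\ge0$. Then there is $M$ such that $(k,l)\in\mathcal U$ whenever*
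$$k\equiv l \pmod d,\qquad bk-al\ge M,\qquad bl-ak\ge M.$$

*Proof.* The hypothesis gives $\rho>1$, so $(k_*,k_*+d)\in\mathcal U$ for some $k_*$. Add multiples of $(1,1)$ to multiples of this point or of its mirror image. This shows that there is $\kappa$ such that $(k',l')\in\mathcal U$ whenever
$$d\mid l'-k',\qquad |l'-k'|\le b-a+2C,\qquad k'\ge\kappa .$$
Let $k\equiv l\pmod d$, and assume by symmetry that $l\ge k$. Put $n=\lfloor (l-k)/(b-a)\rfloor$ and $(k',l')=(k-k_n,l-l_n)$. The first two displayed conditions hold, and
$$k'\ge \frac{bk-al}{b-a}-C.$$
Hence $M=(b-a)(\kappa+C)$ works. ∎

In Sections 2–5, $H\subset F$ is as in the setting of Theorem A, and **divisibility refers to $F$**. Fix $f\in(H:\widehat H)$. Then $f\in H$ and
$$f\,(F\cap\mathsf q(H))\subset H.\tag{3}$$
Every element of $F$ divides an element of $\widehat H$, and hence an element of $H$.

For $X\subset P$ put $F_X=F^\times\times\mathcal F(X)$ and $|x|_X=\sum_{p\in X}\mathsf v_p(x)$. Write $|x|=|x|_P$. For $x\in F$, let $\ell(x)$ be the largest $m$ such that a product of $m$ nonunits of $H$ divides $x$.

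We use two obvious facts repeatedly. An element with the same class as an element of $H$ lies in $H$. A divisor of an element with invertible class has invertible class.

**Lemma 2.**

1. *For $x,y\in F$ we have $\ell(x)\le\ell(xy)\le\ell(x)+|y|$.*
2. *We have $\max\mathsf L(h)\le\ell(h)$ for $h\in H$, and $\max\mathsf L(fx)\ge\ell(x)$ for $x\in\widehat H$.*
3. *If $h\in H$, then $[h^n]=[h^{n+1}]$ for all large $n$. In particular, if $[h]$ is invertible, then $[h]=[1]$.*

*Proof.* (1) It suffices to treat a prime $y=p$. Suppose $h_1\cdots h_m$ divides $xp$ but not $x$. Then $p$ divides some $h_i$, and the product of the other factors divides $x$.

(2) The first inequality is clear. If $h_1\cdots h_m\mid x$ with $h_i\in H$, then $fx/(h_1\cdots h_m)\in H$ by (3). This gives the second.

(3) The sets $I_n=H\cap fh^{-n}H$ form an ascending chain of $v$-ideals, so $I_n=I_{n+1}$ for large $n$. Let $z\in F$ with $h^{n+1}z\in H$. Then $z\in\widehat H$, so $fz\in I_{n+1}=I_n$, and therefore $h^nz\in H$. The converse implication is trivial. ∎

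From now on, $B$ denotes the set of *bounded primes*:
$$B=\{p\in P:\ \mathsf v_p\text{ is bounded on the atoms of }H\}.$$

**Lemma 3.**

1. *If $X\subset P\setminus B$ is finite, every element of $F_X$ divides a product of $|X|$ atoms of $H$.*
2. *We have $B\subset E$, with equality if $\mathrm{Cl}(\widehat H)$ is torsion.*

*Proof.* (1) For each $t\in X$, choose an atom with sufficiently large $\mathsf v_t$.

(2) Let $x\in\widehat H$ be inessential. Then $\ell(x^n)=0$ for all $n$, so Lemma 2 gives
$$\max\mathsf L(fx^n)\le|f|.\tag{4}$$
Hence no prime dividing $x$ is bounded. This proves $B\subset E$.

Now let the class group be torsion and let $p\in E$. By (1), $H$ contains some $h=\varepsilon p^m$ with $\varepsilon\in F^\times$ and $m\geq1$. Choose $n\ge1$ with $[h^n]=[h^{n+1}]$. If $h^{n+1}$ divides $u\in H$, then $u/h$ is a nonunit of $H$, so $u$ is not an atom. Thus $p\in B$. ∎

## 3. Proof of Theorem A(1)

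Let $h\in H$ be a nonunit with no prime factor in $E$. Then $h$ divides a product $y=x_1\cdots x_r$ of inessential elements of $\widehat H$. Put
$$w_n=f^ry^n=\prod_{i=1}^r fx_i^n\in H,\qquad m_n=\max\mathsf L(w_n).$$
By (4), $w_n$ has a factorization of length at most $r|f|$. By Lemma 2,
$$n\le \ell(y^n)\le m_n\le\ell(y^n)+r|f|,\qquad \ell(y^{n+1})\le\ell(y^n)+|y|.$$
Put $C=|y|+r|f|$. Then $m_0\le C$, $m_{n+1}\le m_n+C$, and $m_n\to\infty$. So for every $j\ge0$ there is $(k,l)\in\mathcal U$ with $k\le C$ and $|l-j|\le C$. Apply Lemma 1 with $(a,b)=(0,1)$. ∎

## 4. Proof of Theorem A(2) and A(3)

A reflexive and transitive relation $\preceq$ is a *well-quasi-order* if every infinite sequence $(p_i)$ has $p_i\preceq p_j$ for some $i<j$. We use three standard facts:

* $\mathbb N_0^r$ is well-quasi-ordered by the product order (Dickson's lemma).
* Finite products of well-quasi-orders are well-quasi-orders.
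* An upward closed subset of a well-quasi-order is the upward closure of a finite set.

Assume (F). Choose representatives in $F$ for finitely many generators of $\Gamma$ modulo $[F^\times]$, and for their inverses. Let $T_0$ be the finite set of primes dividing these representatives. Every element of $F_{T_0}$ has invertible class, and $\Gamma\subset[F_{T_0}]$.

Put $T=T_0\setminus B$. For $p,q\in B$ define
$$p\preceq q\quad\Longleftrightarrow\quad [p]=[q\tau]\ \text{ for some }\tau\in F_T.$$

**Lemma 4.** *The relation $\preceq$ is a well-quasi-order on $B$.*

*Proof.* It is reflexive and transitive. Let $p_1,p_2,\dots$ be a sequence in $B$. Since $B\subset E$, we may pass to a subsequence whose classes lie in one $\Gamma$-orbit. Choose $x_i\in F_{T_0}$ with $[p_ix_i]=[p_1]$ and with $|x_i|$ minimal.

We claim that $\ell(x_i)=0$. If a nonunit $h\in H$ divided $x_i$, its class would be invertible, and hence equal to $[1]$ by Lemma 2(3). Then $x_i/h$ would contradict minimality.

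Fix $z\in F$ with $p_1z\in H$. Then $p_ix_iz\in H$, and Lemma 2 gives
$$\max\mathsf L(p_ix_iz)\le 1+|z|.$$
So for each $t\in T_0\cap B$, the exponent $\mathsf v_t(x_i)$ is bounded independently of $i$. Pass to a subsequence on which all these exponents are constant. Dickson's lemma gives $i<j$ with $x_j=x_i\tau$ and $\tau\in F_T$. Then $[p_i][x_i]=[p_j\tau][x_i]$. Since $[x_i]$ is invertible, $p_i\preceq p_j$. ∎

**Lemma 5.**

1. *There is a constant $N_0$ such that $|u|_B\le N_0\,\rho_{|T|+1}$ for every atom $u$.*
2. *If all $\rho_k$ are finite, then $|u|_B\ge1$ for every atom $u$.*

*Proof.* (1) By Lemma 4, there is a finite set $B_0\subset B$ whose upward closure is $B$. By the definition of $B$, there is $N_0\geq 1$ with $|v|_{B_0}\le N_0$ for all atoms $v$.

Let $u$ be an atom, and let $q_1,\dots,q_m$ be its prime factors from $B$, listed with multiplicity. Choose $p_i\in B_0$ and $\tau_i\in F_T$ with $[p_i]=[q_i\tau_i]$. By Lemma 3(1), $\tau_1\cdots\tau_m$ divides a product $c$ of $|T|$ atoms. Write
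$$uc=(q_1\tau_1)\cdots(q_m\tau_m)z,\qquad z\in F.$$
Then $p_1\cdots p_mz$ is a nonunit of $H$. Factor it into atoms $v_1\cdots v_s$. Counting primes from $B_0$ gives $m\le sN_0$.

We now undo the substitution. Since $F$ is factorial, $\{1,\dots,m\}$ can be partitioned into possibly empty sets $I_1,\dots,I_s$ with $\prod_{i\in I_j}p_i\mid v_j$. The element
$$v_j'=v_j\prod_{i\in I_j}\frac{q_i\tau_i}{p_i}$$
is a nonunit of $F$ with the same class as $v_j$. So it is a nonunit of $H$. We have $v_1'\cdots v_s'=uc$, which is a product of $|T|+1$ atoms. Hence $s\le\rho_{|T|+1}$.

(2) Suppose that $X=\operatorname{supp}(u)$ is disjoint from $B$. By Lemma 3(1), $u^n$ divides a product $c_n$ of $|X|$ atoms. By Lemma 2(2), $\max\mathsf L(fc_n)\ge n$. Thus $\rho_k=\infty$ for $k=|X|+\min\mathsf L(f)$. ∎

**Proposition 6.** *If $1\le|u|_B\le N$ for all atoms $u$, then $\rho$ is rational and (2) holds.*

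*Proof.* Let $\varphi:F\to\mathcal F(B)$ be the projection that deletes units and primes outside $B$.

*Step 1: finitely many types of primes.* For $1\le n\le N$ put
$$W_n=\{(p_1,\dots,p_n)\in B^n:\ p_1\cdots p_n\in\varphi(H)\}.$$
This set is upward closed. Indeed, suppose $p_1\cdots p_nz\in H$ with $\varphi(z)=1$, and $[p_i]=[q_i\tau_i]$ with $\tau_i\in F_T$. Then $q_1\tau_1\cdots q_n\tau_nz$ lies in $H$ and projects to $q_1\cdots q_n$.

By Lemma 4, each $W_n$ is therefore the upward closure of finitely many tuples. Let $B_1$ be the finite set of all entries of these tuples, for all $n\le N$. Define the *type* of $q\in B$ to be $\{p\in B_1:p\preceq q\}$. The set $\Theta$ of types is finite, and membership in $W_n$ depends only on the types of the entries.

Let $\theta:F\to\mathbb N_0^\Theta$ be the homomorphism that counts the prime factors from $B$ by type. Since $1\le|v|_B\le N$ for atoms $v$, we obtain:

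> $(*)$ If $x\in\mathcal F(B)$ and $\theta(x)=\theta(v)$ for an atom $v$, then $x=\varphi(h)$ for some nonunit $h\in H$.

*Step 2: a linear program.* The images of the atoms under $\theta$ form a finite set $\mathcal S$ of nonzero vectors. Let $r$ be the maximum of $\sum_{s\in\mathcal S}\beta_s$ over all real $\alpha_s,\beta_s\ge0$ satisfying
$$\sum_{s\in\mathcal S}\alpha_s=1,\qquad \sum_{s\in\mathcal S}\alpha_ss=\sum_{s\in\mathcal S}\beta_ss.$$
These constraints define a nonempty bounded rational polyhedron. So the maximum is attained at a rational point, and $r\ge1$ is rational.

Whenever a product of $k\geq1$ atoms and a product of $l$ atoms have the same image under $\theta$, we have $l/k\le r$. In particular, $\rho\le r$. Clearing denominators in a rational optimal solution gives atoms $u_1,\dots,u_a,v_1,\dots,v_b$ with
$$\theta(u_1\cdots u_a)=\theta(v_1\cdots v_b),\qquad b/a=r.$$

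*Step 3: lifting the optimum.* Put $g=u_1\cdots u_a$. Distribute its primes from $B$ so that $\varphi(g)=x_1\cdots x_b$ with $\theta(x_j)=\theta(v_j)$. By $(*)$, there are nonunits $h_j\in H$ with $\varphi(h_j)=x_j$.

The element $g'=h_1\cdots h_b$ satisfies $\varphi(g')=\varphi(g)$ and has a factorization of some length $b'\ge b$. Step 2 gives $b'/a\le r$, so $b'=b$.

*Step 4: absorbing the other primes.* Write $g'=\varphi(g)y$, where $y\in F_X$ and $X\subset P\setminus B$ is finite. For $n\ge0$, choose by Lemma 3(1) a product $c_n$ of $|X|$ atoms divisible by $y^n$. Then $(g')^n\mid g^nc_n$, so (3) gives
$$e_n=\frac{fg^nc_n}{(g')^n}\in H.$$
Moreover,
$$|e_n|_B=|fc_n|_B\le C:=|f|+N|X|.$$
Every atom has a prime factor in $B$, so all factorizations of $e_n$ and of $fc_n$ have length at most $C$. The identity
$$g^n\cdot fc_n=(g')^n\cdot e_n$$
therefore gives $(k_n,l_n)\in\mathcal U$ with $0\le k_n-na\le C$ and $0\le l_n-nb\le C$.

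Letting $n\to\infty$ gives $\rho\ge b/a$. Hence $\rho=r$ is rational. If $r>1$, Lemma 1 gives the first inclusion in (2), and the second is immediate. If $r=1$, then $\mathcal U_k=\{k\}$ and (2) is trivial. ∎

**Proof of Theorem A(2).** Condition (c), for any set of primes, gives $\rho\le N$. Thus (c) implies (a), and clearly (a) implies (b). If (b) holds, Lemma 5 gives (c) for the set of bounded primes. Proposition 6 then gives the remaining assertions. ∎

**Proof of Theorem A(3).** By part (1), condition (a) forces $H$ to be simple. Conversely, let $H$ be simple with torsion class group. Then $B=E$ by Lemma 3(2), so $|u|_B\ge1$ for all atoms $u$. We show that $T=\emptyset$. Lemma 5(1) then gives $|u|_B\le N_0\rho_1=N_0$, which is (c).

Let $t\in T_0$. Since $[t]$ is invertible, $t$ divides some $h\in F$ with $[h]=[1]$. By (1), there is $n\ge1$ such that, for every $p\in E\cap\operatorname{supp}(h)$, some $h_p\in p^nF^\times$ lies in $H$. The class $[h_p]$ is invertible, so it equals $[1]$ by Lemma 2(3). Hence
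$$h'=h^n\prod_{p\in E\cap\operatorname{supp}(h)}h_p^{-\mathsf v_p(h)}\in F$$
has class $[1]$ and lies in $H$. It has no prime factor in $E$, so it is a unit by simplicity. Therefore $t\in E=B$. ∎

## 5. Proof of Corollary B

If $[x]=[y]$, choose $z\in F$ with $xz\in H$. Then $yz\in H$, so $x/y\in\mathsf q(H)$. Thus there is a natural surjective homomorphism
$$\mathrm{cl}:\mathcal C\to\mathrm{Cl}(\widehat H).$$
Since $\rho_{k+1}\ge\rho_k$, it suffices by Theorem A(2) to verify (F) in each case. We do so with $\Gamma=\mathcal C^\times$.

**Case 1.** Here $H=F\cap\mathsf q(H)$, so $\mathrm{cl}$ is an isomorphism. Thus $\mathcal C$ is a finitely generated group and forms a single orbit.

In the other cases, let $K$ be the quotient field of $R$. Put $A=\widehat R$ and $\mathfrak f=(R:A)$, and identify $P$ with the set of height-one primes of $A$.

**Case 2.** Being weakly Krull means that $R=\bigcap R_{\mathfrak p}$, where $\mathfrak p$ runs over the height-one primes, and that each nonzero element lies in only finitely many such $\mathfrak p$. We use the standard description of the $v$-class group [GH, Theorem 3.7.1]:
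$$\mathcal C_v(R)\cong\operatorname{coker}\Big(K^\times\to\bigoplus_{\mathfrak p}K^\times/R_{\mathfrak p}^\times\Big).$$

Let $Q=\{p\in P:p\not\supset\mathfrak f\}$. The set $P\setminus Q$ is finite. We have $R[1/c]=A[1/c]$ for all nonzero $c\in\mathfrak f$. Hence $p\mapsto p\cap R$ is a bijection from $Q$ onto the height-one primes of $R$ not containing $\mathfrak f$, and $R_{p\cap R}=A_p$.

Let $\mathfrak p_1,\dots,\mathfrak p_r$ be the remaining height-one primes of $R$, and put $S=H\setminus\bigcup_i\mathfrak p_i$. Since $R=A\cap\bigcap_iR_{\mathfrak p_i}$, every $s\in S$ has $[s]=[1]$. By prime avoidance, each $p\in Q$ divides an element of $S$, so $[p]\in\mathcal C^\times$. Thus the classes of all primes lie in finitely many $\mathcal C^\times$-orbits.

It remains to show that $\mathcal C^\times/[F^\times]$ is finitely generated. Let $\Lambda$ be the group generated by $[F^\times]$ and the finitely many invertible classes $[p]$ with $p\notin Q$. Consider the natural homomorphisms
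$$\alpha:\mathbb Z^{(Q)}\to\mathcal C^\times/\Lambda,\qquad \beta:\mathbb Z^{(Q)}=\bigoplus_{p\in Q}K^\times/A_p^\times\to\mathcal C_v(R).$$
The map $\alpha$ is surjective, and it kills $(\mathsf v_p(s))_{p\in Q}$ for every $s\in S$.

An element of $\ker\beta$ has the form $(\mathsf v_p(x))_{p\in Q}$, where $x\in K^\times$ is a unit in every $R_{\mathfrak p_i}$. Choose $s\in S$ with $\mathsf v_p(sx)\ge0$ for all $p\in Q$. Then $sx$ lies in every $R_{\mathfrak p}$ and is a unit in each $R_{\mathfrak p_i}$, so $sx\in S$. Hence $\ker\beta\subset\ker\alpha$.

Thus $\mathcal C^\times/\Lambda$ is a quotient of a subgroup of $\mathcal C_v(R)$, and is finitely generated. So is $\Lambda/[F^\times]$. This proves (F).

For the last case we need a lemma.

**Lemma 7.** *If $R$ is a Mori domain with $\mathfrak f\neq0$ and $A/\mathfrak f$ finite, then $\mathrm{cl}$ has finite fibres.*

*Proof.* Fix $x_0\in F$ and put $Y=\{y\in F:x_0y\in \widehat H\}$. The set $x_0Y\subset A$ is $R$-fractional. By the Mori property, there is a finite set $Y_0\subset Y$ with $(R:x_0Y_0)=(R:x_0Y)$.

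Let $x=\xi x_0$ and $x'=\xi'x_0$ lie in $F$, with $\xi,\xi'\in K^\times$. Then $xy,x'y\in A$ for all $y\in Y$. Suppose that $xy\equiv x'y\pmod{\mathfrak f}$ for all $y\in Y_0$. Then $\xi-\xi'\in(R:x_0Y)$, so $xy-x'y\in R$ for all $y\in Y$. For $y\in F\setminus Y$, neither $xy$ nor $x'y$ lies in $H$. Hence $[x]=[x']$.

So the fibre containing $[x_0]$ has at most $|A/\mathfrak f|^{|Y_0|}$ elements. ∎

**Case 3.** By Case 1 we may assume $\mathfrak f\ne A$. By Lemma 7, the group $\mathcal C^\times$ is finitely generated. Put $S=1+\mathfrak f$. Each $s\in S$ has $[s]=[1]$, because $sz\equiv z\pmod{\mathfrak f}$ for $z\in A$. So $\mathrm{cl}(\mathcal C^\times)$ contains the subgroup $G_S$ generated by the classes of the primes meeting $S$.

By Nagata's theorem, $\mathrm{Cl}(A)/G_S\cong\mathrm{Cl}(S^{-1}A)$. The ring $S^{-1}A$ is semilocal, and its maximal ideals come from the maximal ideals $\mathfrak m\supset\mathfrak f$. A locally principal ideal of a semilocal domain is principal. Hence $\mathrm{Cl}(S^{-1}A)$ embeds in the finite group $\prod_{\mathfrak m\supset\mathfrak f}\mathrm{Cl}(A_{\mathfrak m})$.

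Thus $\mathrm{cl}(\mathcal C^\times)$ has finite index in $\mathrm{Cl}(A)$. By Lemma 7, $\mathcal C$ consists of finitely many $\mathcal C^\times$-orbits. This proves (F). ∎

Lemma 7 also shows that Theorem C applies to every Mori domain with $\mathfrak f\neq0$ and $\widehat R/\mathfrak f$ finite for which only finitely many classes of $\mathrm{Cl}(\widehat R)$ contain primes.

## 6. Proof of Theorem C

A subset of a commutative monoid is *semilinear* if it is a finite union of sets $c+\mathbb N_0e_1+\dots+\mathbb N_0e_s$. We use the following results of Eilenberg and Schützenberger [ES] on finitely generated commutative monoids:

* Semilinear sets are closed under Boolean operations, cartesian products, sums, homomorphic images, and passage to the generated submonoid.
* Every class of a congruence is semilinear.

**Semilinearity.** Write $F=F^\times\times\mathcal F(P)$. The group $F^\times$ acts on the finite set $\{[\varepsilon p]:\varepsilon\in F^\times,\ p\in P\}$. Let $V$ be the kernel of this action, so that $G=F^\times/V$ is finite. Put $\Pi=\{[p]:p\in P\}$ and $D=G\times\mathbb N_0^\Pi$, written additively. Define the surjective homomorphism
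$$\psi:F\to D,\qquad \psi(\varepsilon p_1\cdots p_n)=\big(\varepsilon V,\ \mathbf e_{[p_1]}+\dots+\mathbf e_{[p_n]}\big).$$

Nonunits of $F$ with the same image have the same class. So $I=\psi(H\setminus H^\times)$ satisfies $\psi^{-1}(I)=H\setminus H^\times$.

For fixed $\varepsilon$, a pair $(\varepsilon V,\mathbf n)$ lies in $I$ exactly when $\mathbf n\neq0$ and the natural homomorphism $\mathbb N_0^\Pi\to\mathcal C$ sends $\mathbf n$ into the finite set $[\varepsilon^{-1}H]$. The preimage of this finite set is a finite union of congruence classes. Hence $I$ is semilinear, and so is $J=I\setminus(I+I)$.

Every decomposition $\psi(x)=m_1+\dots+m_k$ with $k\ge1$ lifts to $x=x_1\cdots x_k$ with $\psi(x_i)=m_i$: distribute the primes and then adjust the units. Therefore $\psi^{-1}(J)$ is the set of atoms of $H$. For the same reason, a nonunit $x\in H$ has a factorization of length $k$ exactly when $\psi(x)$ is a sum of $k$ elements of $J$.

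Let $\Sigma\subset D\times\mathbb N_0$ be the submonoid generated by $J\times\{1\}$. Then
$$\mathcal U=\{(k,l):(m,k),(m,l)\in\Sigma\text{ for some }m\in D\},$$
and this set is semilinear.

**Periodicity.** We may assume $\rho>1$. Among the nonzero vectors $c,e_i$ in a semilinear presentation of $\mathcal U$, choose $(a,b)$ with largest slope $b/a\in(1,\infty]$. Every nonzero point of $\mathcal U$ has slope at most $b/a$. Also, $\mathcal U$ contains a translate of $\mathbb N_0(a,b)$; when $(a,b)$ is one of the vectors $c$, this holds because $\mathcal U$ is a monoid. So $\rho=b/a$, and Lemma 1 applies with some constant $M_0$. This gives STU.

If $a=0$, then for $k,l\ge M_0$ membership in $\mathcal U$ depends only on $l-k$ modulo $d$. For each $l<M_0$, the set $\{k:(k,l)\in\mathcal U\}$ is semilinear, and hence eventually periodic. This proves (1).

Now let $a>0$. For each integer $j$ with $0\le j<M_0$, the sets
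$$\{k:\exists l\in\mathcal U_k,\ bk-al=j\}\quad\text{and}\quad\{k:\exists l\in\mathcal U_k,\ bl-ak=j\}$$
are semilinear, and hence eventually periodic. Let $\mu$ be a common period divisible by $abd$.

For large $k$ and all $l\ge k$ we have
$$(k,l)\in\mathcal U\iff(k+\mu,\ l+\rho\mu)\in\mathcal U.$$
Indeed, this translation preserves both $j=bk-al$ and the residue of $l-k$ modulo $d$. If $j<0$, neither point lies in $\mathcal U$. If $0\le j<M_0$, the equivalence follows from the choice of $\mu$. If $j\ge M_0$, it follows from Lemma 1.

In the same way, for large $k$ and $l\le k$, membership is invariant under translation by $(\mu,\mu/\rho)$. Since $\rho_k-k$ and $k-\lambda_k$ tend to infinity, (2) follows. ∎

## 7. Limits of the results

Condition (F) cannot be omitted from Theorem A(2), because every real number $r\geq1$ is the elasticity of a Dedekind domain with torsion class group [AA]. The following examples show two further limits.

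**Example 1: under (F), STU can fail when the elasticity is infinite.** Let $n_j=2^{3^j}$ for $j\ge0$, and let $H$ be the monoid of zero-sum sequences over $\{\pm n_j:j\ge0\}$. It is a Krull monoid with infinite cyclic class group [GH, Proposition 2.5.6]. The atom consisting of $n_j$ and $n_j/2$ copies of $-2$, multiplied by its negative, has a factorization of length $1+n_j/2$. So $\rho_k=\infty$ for $k\ge2$.

In any atom, let $n_i$ be the largest absolute value of a term. Add up the absolute values of the terms of the opposite sign in decreasing order. They are powers of two, so some partial sum equals $n_i$. By minimality, the positive terms of the atom sum to $n_i$.

Hence $(k,l)\in\mathcal U$ gives an equation $x_1+\dots+x_k=y_1+\dots+y_l$ with all terms in $\{n_i:i\geq0\}$. Suppose $k,l<n_j^2$. For each $i\ge j$, the terms of size at most $n_i$ sum to less than $n_{i+1}$ on both sides. Reduction modulo $n_{i+1}$ shows that these two sums agree. So the terms larger than $n_j$ are the same on both sides, and $l\le kn_j$.

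Thus $\mathcal U_k$ misses the interval $(kn_j,n_j^2)$ for all large $j$, and STU fails.

**Example 2: periodicity can fail under Zhong's hypotheses.** Let $F=\mathcal F(\{q_1,\dots,q_8,t\})$, and let $D\subset F$ consist of the elements whose nine exponents have equal parity. Then $D\subset F$ is a divisor theory with finite class group. Put $a_i=q_i^2$, $b=t^2$ and $u=q_1\cdots q_8t$. Each element of $D$ is uniquely of the form $u^\delta a^{e}b^m$, with $\delta\in\{0,1\}$, $e\in\mathbb N_0^8$ and $m\ge0$.

Let $Y=\{0,1,2,4,8,\dots\}$, and let $H$ consist of the elements with
$$m=0,\qquad\text{or}\qquad |e|\ge3,\qquad\text{or}\qquad |e|=2\text{ and }m\in Y.$$
Since $u^2=a_1\cdots a_8b$, this is a monoid. Since $a_1^3D\subset H$, we have $\widehat H=D$ and the conductor is nonempty. The monoid is simple, with $E=\{q_1,\dots,q_8\}$.

To see that $H$ is Mori, put $Z(y)=\{z\in F:yz\in H\}$ for $y\in F$. Partition $F$ into finitely many parts according to the parities of all exponents and the values $\min(\mathsf v_{q_i}(z),6)$. On each part, membership in $Z(y)$ says that $\lfloor\mathsf v_t(z)/2\rfloor$ lies in a certain set. That set is finite, or is $\mathbb N_0$, or has the form $(Y-c)\cap\mathbb N_0$. Distinct translates of $Y$ have finite intersection. So every intersection of sets $Z(y)$ equals a finite subintersection.

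If $\emptyset\ne X\subset H$ has greatest common divisor $g$ in $F$, then $g(H:X)=\bigcap_{x\in X}Z(x/g)$. Some finite $X_0\subset X$ has the same greatest common divisor and gives the same intersection. Thus $(H:X)=(H:X_0)$, which is the Mori property.

Give $x\in H$ the weight $\frac12\sum_i\mathsf v_{q_i}(x)$. The atoms of $H$ are:

* the $a_i$, of weight $1$;
* the $a^eb^m$ with $|e|=2$ and $0\ne m\in Y$, of weight $2$;
* the $a^eb^m$ with $|e|=3$ and $m\notin Y$, of weight $3$;
* $u$, of weight $4$.

For $n\ge1$, the element $u^{2n}=(a_1\cdots a_8)^nb^n$ has weight $8n$. Its maximal length is $8n-1$ if $n\in Y$, and $8n-2$ otherwise. Any other product of $2n$ atoms either has weight at most $8n-2$, or has weight $8n-1$ and is divisible by $t$. In both cases its lengths are at most $8n-2$. Hence $\rho=4$ and
$$\rho_{2n}=\begin{cases}8n-1&\text{if $n$ is a power of two},\\ 8n-2&\text{otherwise}.\end{cases}$$
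So the bounded error $\rho k-\rho_k$ in Theorem A need not be eventually periodic.
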